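\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Sph{{\mathbb S}}
\def\E{{\mathcal E}}
\def\QR{\mathsf{QR}}
\def\bd{\mathbf d}
\def\one{\mathbf 1}
\def\dbar{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{nar}[theorem]{Notation and Remarks}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Rank $2^n+1$ quadratic generators]{Rank $2^n+1$ quadratic generators of very positive embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A very ample line bundle $L$ on $X$ has property $\QR(k)$ when quadrics of rank at most $k$ generate the ideal of $X\subset\P H^0(X,L)$. On a fixed variety, every sufficiently ample line bundle has $\QR(3)$. We study what positivity forces when the variety is allowed to move. In any bounded family of compact K\"ahler manifolds of dimension $n\ge6$, we prove that every sufficiently positive polarization has $\QR(2^n+1)$. For $2\le n\le5$ we obtain $\QR(8n+1)$. No factorization of $L$ is needed, so the result covers primitive polarizations in Picard number one. The bound $2^n+1$ is optimal: a general abelian $n$-fold of type $(1,\dots,1,d)$ lies on no quadric of rank at most $2^n$.
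\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A guiding principle in the study of projective embeddings is that the equations of $X\subset\P H^0(X,L)$ become simple as $L$ becomes positive. One measure of simplicity is the degree of the equations and of their syzygies (cf.\ \cite{EL}, \cite{In}). A second, which goes back to Mumford \cite{Mu} and appears in Green's theorem on canonical curves \cite{Gr}, is the rank of the quadrics. Following Han, Lee, Moon and Park \cite{HLMP}, we say that $(X,L)$ has \emph{property} $\QR(k)$ if $L$ is very ample and quadrics of rank $\le k$ generate the ideal $I(X)$. We work over $\C$.

A great deal is known when $X$ is fixed. A sufficiently ample $L$ is determinantally presented, and so has $\QR(4)$ (\cite{EKS}, \cite{SS}). In \cite{HLMP}, property $\QR(3)$ was proved for Veronese embeddings and conjectured for all sufficiently ample line bundles. Agostini and Park \cite[Theorem E]{AP} proved this conjecture.

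These results obtain their quadrics from a factorization of $L$, and they must. A quadric of rank $3$ or $4$ splits a hyperplane section into two moving divisors, so there is no such quadric when $L$ generates the N\'eron--Severi group. Yet a generator can be extremely positive. In a small family of complex tori, K3 surfaces or hyperk\"ahler manifolds one finds primitive polarizations of arbitrarily large degree on members of Picard number one. Thus the known theorems do not separate the effect of positivity from the effect of divisibility. The purpose of this paper is to find the rank which positivity alone guarantees.

Let $\mathcal X\to\mathcal T$ be a proper holomorphic submersion of complex manifolds with connected fibers $X_t$ of dimension $n$. A set $\mathcal K$ of pairs $(X_t,\omega)$, with $\omega$ a K\"ahler form on $X_t$, is a \emph{bounded family} if every sequence in $\mathcal K$ has a subsequence along which $t$ converges in $\mathcal T$ and $\omega$ converges in $C^\infty$ to a K\"ahler form. Put
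\[
k_n=\max\{2^n,8n\}+1,\qquad\text{so that }k_n=2^n+1\text{ for }n\ge6 .
\]

Our first main result is

\begin{theorem}\label{thm:main}
Let $\mathcal K$ be a bounded family of K\"ahler manifolds of dimension $n\ge2$. There is a number $\lambda_0$ such that $(X,L)$ has property $\QR(k_n)$ whenever $(X,\omega)\in\mathcal K$ and $L$ is a holomorphic line bundle on $X$ with $c_1(L)=\lambda[\omega]$ for a real number $\lambda\ge\lambda_0$.
\end{theorem}

The proof is completed in \S\ref{sec:span}.

The number $2^n+1$ is the one suggested by counting parameters. If $h=h^0(L)$, the quadrics of rank $k$ depend on about $kh$ parameters, and containing $X$ imposes about $2^nh$ conditions. Such a count does not show that the quadrics of rank $2^n+1$ span $I(X)_2$. Nor does it exclude quadrics of smaller rank, which every Veronese variety has in abundance. Our second main result shows that the count is nevertheless exact.

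\begin{theorem}\label{thm:abelian}
Let $n\ge2$.
\begin{enumerate}
\item For every $d$, if $(X,L)$ is a general polarized abelian $n$-fold of type $(1,\dots,1,d)$, then each nonzero element of the kernel of $\mathrm{Sym}^2H^0(L)\to H^0(L^2)$ has rank at least $2^n+1$.
\item There is $d_0(n)$ such that a general polarized abelian $n$-fold of any type with $h^0(L)\ge d_0(n)$ has property $\QR(k_n)$.
\item Theorem \ref{thm:main} is false if $k_n$ is replaced by $2^n$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:abelian}. In particular, for $n\ge6$ and $d\gg0$, the least $k$ for which a general abelian $n$-fold of type $(1,\dots,1,d)$ has $\QR(k)$ is exactly $2^n+1$. For $2\le n\le5$ we do not determine the optimal constant, and our $\lambda_0$ is not effective.

The idea behind Theorem \ref{thm:main} is that $L$ still factors as a \emph{smooth} line bundle. For fixed $m$ we can write $L=A^m\otimes B$ with $B$ taken from a finite list. The bundle $A$ need not be holomorphic, but it has $n+1$ almost holomorphic sections without common zeros. They allow us to pull back a relation $\sum F_i^2=0$ among forms of degree $m$ on $\P^n$. If the relation is unobstructed in a strong enough sense, Newton's method corrects its pull-back to a quadric containing $X$. To absorb $B$ we need a whole family of relations, parametrized by a sphere.

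Almost holomorphic sections were introduced by Donaldson \cite{Do} and developed by Auroux \cite{Au}. Laeng and Popovici used them for non-holomorphic line bundles on K\"ahler manifolds (see \cite{Po}). On the algebraic side, the closest earlier result is that of Fr\"oberg, Ottaviani and Shapiro \cite{FOS}: $2^n$ general forms of degree $m$ on $\P^n$ generate all forms of degree $2m$. We need forms with this property which also satisfy a quadratic relation.

In \S\ref{sec:model} we construct the relations on $\P^n$, and in \S\ref{sec:transfer} we transfer them to $X$. In \S\ref{sec:span} we show that the resulting quadrics and their deformations generate $I(X)$. Abelian varieties are treated in \S\ref{sec:abelian}, and \S\ref{sec:open} lists some questions.

\section{Quadratic relations on projective space}\label{sec:model}

\noindent This section is purely algebraic.

\begin{nar}\label{nar:model}
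Put $S=\C[x_0,\dots,x_n]$, $c=n+1$, $r=n-2$ and $K=\max\{2^r,2n\}$. Then $K$ is even and $k_n=4K+1$.
\begin{enumerate}
\item Let $\Sph\subset\C^{n+1}$ be the unit sphere. A \emph{family} in a complex vector space $E$ is a smooth map $G:\Sph\to E$ with $G(\zeta g)=\zeta G(g)$ for $|\zeta|=1$.
\item For a tuple $G$ of forms we write $GS_a=\sum_iG_iS_a$.
\item The \emph{rank} of $\varphi\in S_{a+b}^*$ in bidegree $(a,b)$ is the rank of the pairing $(u,v)\mapsto\varphi(uv)$ on $S_a\times S_b$. A subspace of $S_{a+b}^*$ is \emph{$\delta$-thin} if, for every $\rho\ge0$, its elements of rank $\le\rho$ form a set of dimension $\le\delta\rho$. We use the same terms for other polynomial rings.
\end{enumerate}
\end{nar}

The goal of this section is

\begin{theorem}\label{thm:model}
There are an integer $m>c$, a family $F$ in $S_m^{4K}$, and families $t_1,t_2,t_3$ in $S_m$, such that the following hold at every $g\in\Sph$.
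\begin{enumerate}
\item $\sum_iF_i^2=0$ and $FS_m=S_{2m}$.
\item The map $S_{m-c}\to(S_{2m-c}/FS_{m-c})^3$, $q\mapsto(t_1q,t_2q,t_3q)$, is surjective.
\item Its kernel $W$ satisfies $W^2=S_{2m-2c}$.
\end{enumerate}
\end{theorem}

We start with two dimension counts. The reduction to Borel-fixed subspaces in the first is as in \cite{BC} and \cite{Vi}.

\begin{lemma}\label{lem:rank}
Let $T$ be a polynomial ring in $l+1$ variables, $0\le a\le b$ and $\rho\ge1$. Put $\gamma=\dim T_{a+b}/\dim T_{2a}$. The elements of $T_{a+b}^*$ of rank $\rho$ in bidegree $(a,b)$ form a set of dimension at most
\[
\gamma\bigl(2^l(\rho-1)+l+1\bigr)\le\gamma\,2^l\rho .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ have rank $\rho$, with kernel $U\subset T_a$. Its kernel in $T_b$ contains $T_{b-a}U$. A tangent vector to the rank $\rho$ locus at $\varphi$ annihilates the product of the two kernels. So it suffices to bound the codimension of $T_{b-a}U^2$ for every $U\subset T_a$ of codimension $\rho$.

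By semicontinuity and Borel's fixed point theorem, we may assume that $U$ is Borel-fixed. Setting the smallest variable equal to $1$, we identify the monomials outside $U$ with a set $\Sigma\subset\N^l$ of $\rho$ elements which is closed under decreasing coordinates. Write a monomial of $T_{2a}$ as $2\sigma+\epsilon$ with $\epsilon\in\{0,1\}^l$. Split $\epsilon=\epsilon'+\epsilon''$ into parts whose sizes differ by at most one. Then $\sigma+\epsilon'$ and $\sigma+\epsilon''$ are monomials of $T_a$. If $2\sigma+\epsilon$ is not in $U^2$, one of them lies in $\Sigma$, and hence $\sigma\in\Sigma$. When $\sigma$ is a maximal element of $\Sigma$, we must also have $|\epsilon|\le1$. Thus $\operatorname{codim}U^2\le2^l(\rho-1)+l+1$.

Finally, deleting a random factor from a uniformly random monomial gives a uniformly random monomial of degree one less. So the proportion of monomials outside a monomial ideal does not increase with the degree. This gives the factor $\gamma$.
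\end{proof}

From now on $T=\C[x_2,\dots,x_n]$, a ring in $r+1$ variables.

\begin{lemma}\label{lem:slices}
Given $\delta'>0$, there are an integer $e_0>c$ and linear maps $D_e:\C^{n+1}\to T_e^K$ for $e\ge0$ such that, for every $g\ne0$:
\begin{enumerate}
\item $D_e(g)T_{e'}=T_{e+e'}$ for all $e'\ge e$;
\item if $e\ge e_0$ and $e-c-1\le e'<e$, the annihilator of $D_e(g)T_{e'}$ is $\delta'$-thin in bidegree $(e',e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $e'\le e$ and $\rho\ge1$, and put $\theta=2^r(\dim T_{e+e'}/\dim T_{2e'}-1)$. By Lemma \ref{lem:rank}, the functionals of rank $\rho$ depend on at most $K(\rho-1)+r+1+\theta\rho$ parameters. For each of them, annihilating $DT_{e'}$ imposes $K\rho$ conditions on $D\in T_e^K$. Consider the tuples $D$ for which the annihilator of $DT_{e'}$ contains a set of rank $\rho$ functionals of dimension $>\theta\rho$. They form a cone of codimension greater than $K-r-1\ge n+1$. A general linear map $\C^{n+1}\to T_e^K$ sends no nonzero vector into this cone.

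For $e'=e$ we have $\theta=0$, so the annihilator vanishes. This gives (1). For $e-e'\le c+1$ we have $\theta\to0$ as $e\to\infty$. This gives (2).
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:F}
For every $\delta>0$ there are $m>c$ and a semialgebraic family $F$ in $S_m^{4K}$ such that, at every $g\in\Sph$, Theorem \ref{thm:model}.(1) holds and the annihilator of $FS_{m-c}$ is $\delta$-thin in bidegree $(m-c,m)$.
\end{proposition}

\begin{proof}
Choose an integer $M\ge3$ and $\delta'>0$ with
\begin{equation}\label{eq:delta}
36\bigl(2^{r+1}\dim T_{c+1}/M+2\delta'\bigr)\le\delta .
\end{equation}
Take $e_0$ and $D_e$ from Lemma \ref{lem:slices}, and put $m=(c+2)M+e_0$.

\smallskip
\noindent{\bf Step 1. A degeneration of multiplication.}
For $\bd=(d_1,\dots,d_m)\in\N^m$ let
\[
I_s(\bd)=[d_1+\dots+d_{s-1},\ d_1+\dots+d_s].
\]
Let $w_\bd$ be the convex function on $[0,|\bd|]$ which vanishes at $0$ and has slope $s$ on $I_s(\bd)$. Put $\one=(1,\dots,1)$. For integers $\beta\in[0,|\bd|]$ and $y\in[0,m]$ we have
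\[
w_\bd(\beta)+w_\one(y)\ge w_{\bd+\one}(\beta+y).
\]
Equality holds exactly when $\beta\in I_s(\bd)$ and $y\in I_s(\one)$ for some $s$. We then call $\beta$ and $y$ \emph{compatible}.

By a \emph{pair} we mean $y=(y_1,y_2)\in\N^2$ with $y_1\le y_2$. For $\tau\ne0$, the elements $[y]=\tau^{w_\bd(y_1)+w_\bd(y_2)}x_0^{y_1}x_1^{y_2-y_1}$ identify $S_{|\bd|}$ with the fixed vector space
\[
S_\bd=\bigoplus_{y_1\le y_2\le|\bd|}[y]\,T_{|\bd|-y_2}.
\]
The multiplication $S_\bd\times S_\one\to S_{\bd+\one}$ is then polynomial in $\tau$. At $\tau=0$, the product of $[\beta]u$ and $[y]v$ is $[\beta+y]uv$ if $\beta$ and $y$ are compatible in both coordinates, and is zero otherwise. In Steps 2--4 we work at $\tau=0$ and fix $g\in\Sph$.

\smallskip
\noindent{\bf Step 2. The relation.}
For $i,j\in\Z/2$ and $1\le l\le K$ put
\[
F_{ijl}=\sum_{y\equiv(i,j)\bmod2}[y]\,D_{m-y_2}(g)_l\ \in S_\one .
\]
When $\bd=\one$, two integers are compatible if and only if they differ by at most one. So in $F_{0jl}F_{1jl'}$ only terms with the same $y_2$ have a nonzero product, and $F_{0jl}F_{1jl'}$ is symmetric in $l$ and $l'$. Hence $F$ is a zero of the nondegenerate quadratic form
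\[
Q(F)=\sum_j\sum_{l\text{ odd}}\bigl(F_{0,j,l}F_{1,j,l+1}-F_{0,j,l+1}F_{1,j,l}\bigr).
\]

Next let $z$ be a pair with $z_2\le2m$. Put $\beta=\lfloor z/2\rfloor$ and $y=\lceil z/2\rceil$, and let $(i,j)$ be the class of $y$ modulo $2$. Then $[\beta]u\cdot F_{ijl}$ equals $[z]\,u\,D_{m-y_2}(g)_l$ plus terms with smaller $z_1+z_2$. Since $m-\beta_2\ge m-y_2$, Lemma \ref{lem:slices}.(1) and induction on $z_1+z_2$ give $FS_\one=S_{\one+\one}$.

\smallskip
\noindent{\bf Step 3. Triangular systems in degree $2m-c$.}
Now let $d_s=0$ for $s=M,2M,\dots,cM$, and $d_s=1$ otherwise. For an integer $0\le\beta\le m-c$ put
\[
J_\beta=\{\beta+y\mid y\text{ is compatible with }\beta\}.
\]
These intervals of integers cover $[0,2m-c]$, and consecutive ones share an endpoint. The first and the last have two elements, $c$ of them have four, and the others have three. Join $z$ to $z+2$ when both lie in one $J_\beta$. The resulting graph consists of isolated vertices and $c+1$ paths, each with at least $M$ vertices. The elements of a given parity in $J_\beta$ form an edge or a single vertex.

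Fix $\mu\in\{1,\dots,M\}$, and call the $\mu$th smallest vertex of each path its \emph{root}. The \emph{height} of a vertex is its distance from the root, or $0$ if it is isolated. For each vertex $z$ choose $\beta(z)$ with $z\in J_{\beta(z)}$. If $z$ has positive height, we require that $J_{\beta(z)}$ contain the edge from $z$ towards the root. Put $y(z)=z-\beta(z)$. Both $\beta(z)$ and $y(z)$ are nondecreasing in $z$, because the rectangles $I_s(\bd)\times I_s(\one)$ form an increasing chain and have sides of length at most one. Hence each pair $z$ is a sum of compatible pairs $\beta(z)$ and $y(z)$.

Call a pair \emph{free} if one of its coordinates is a root. Put $e=m-y(z_2)$ and $e'=m-c-\beta(z_2)$. Compatibility gives $|e-e'|\le c+1$. If $e<e_0$, then $y(z_2)>(c+2)M$, so $z_2$ is isolated or lies on the last path above its root. In that case $y(z_2)-\beta(z_2)\in\{c,c+1\}$, that is, $e'\ge e$. By Lemma \ref{lem:slices}, the annihilator $N_z$ of $D_e(g)T_{e'}$ is therefore always $\delta'$-thin.

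Let $\varphi\in S_{\bd+\one}^*$ annihilate $FS_\bd$, and let $\varphi_z\in T_{2m-c-z_2}^*$ be its components. Suppose that $z$ is not free, and let $(i,j)\equiv y(z)$. Then $[\beta(z)]u\cdot F_{ijl}$ equals $[z]\,u\,D_e(g)_l$ plus terms of smaller total height. Thus
\begin{equation}\label{eq:triangular}
\begin{gathered}
\text{if $z$ is not free, then $\varphi_z$ is determined modulo $N_z$}\\
\text{by the components of smaller total height.}
\end{gathered}
\end{equation}

\smallskip
\noindent{\bf Step 4. Thinness.}
The pairing of $\varphi$ on $S_\bd\times S_\one$ is a block matrix. Its $(\beta,y)$ block is a pairing of $\varphi_{\beta+y}$ if $\beta$ and $y$ are compatible, and is zero otherwise. For each $z$ choose a compatible block with $\beta+y=z$ of largest rank $\rho_z$.

The integers compatible with a given $\beta_i$ differ by at most $3$, and those compatible with a given $y_i$ differ by at most $2$. So if the row of the block chosen for $z$ is compatible with the column of the block chosen for $z'$, then $|z_i-z_i'|\le5$ for $i=1,2$. Consequently the chosen blocks with $z$ in one class modulo $6$ form a block diagonal submatrix, and
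\[
\sum_z\rho_z\le36\rk\varphi .
\]

Now fix numbers $\rho_z$ with $\sum\rho_z\le36\rho$; there are finitely many choices. A pair is free for at most two values of $\mu$. Choose $\mu$ so that the free pairs contribute at most $(2/M)\sum\rho_z$ to this sum. By Lemma \ref{lem:rank}, a free component $\varphi_z$ depends on at most $2^r\dim T_{c+1}\cdot\rho_z$ parameters.

Choose the other components in order of total height. By \eqref{eq:triangular}, two possible values of $\varphi_z$ differ by an element of $N_z$ of rank at most $2\rho_z$. So $\varphi_z$ adds at most $2\delta'\rho_z$ parameters. By \eqref{eq:delta} the total is at most $\delta\rho$. Hence the annihilator of $FS_\bd$ is $\delta$-thin at $\tau=0$.

\smallskip
\noindent{\bf Step 5. Return to $\tau\ne0$.}
By Step 2, the differential of $Q:S_\one^{4K}\to S_{\one+\one}$ at $F(g)$ is surjective for $\tau=0$. As $\Sph$ is compact, for small $\tau$ the equation $Q(F(g)+u)=0$ has a unique small solution $u$ orthogonal to the kernel of that differential. By uniqueness, $F(g)+u$ is again a semialgebraic family. Surjectivity and thinness are open conditions on $(\tau,F)$; for thinness, apply semicontinuity of fiber dimension to the projectivized rank loci. So both hold for all $g$ when $\tau\ne0$ is small. A constant linear change of the $4K$ forms turns $Q$ into a sum of squares.
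\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:model}.}
Choose $\delta>0$ with $(9+6\cdot2^n)\delta\le1/2$ and $6(n+1)\delta\le1$. Take $m$ and $F$ from Proposition \ref{prop:F}. Fix $g$, and let $N$ be the annihilator of $FS_{m-c}$. For $t\in S_m^3$, the transpose of the map in (2) is
\[
\theta_t:N^3\to S_{m-c}^*,\qquad\theta_t(\Phi)=\sum_i\Phi_i(t_i\,\cdot\,).
\]
Let $\rk\Phi$ be the rank of the linear map $t\mapsto\theta_t(\Phi)$. It is at least $\max_i\rk\Phi_i$. So the $\Phi$ of rank $\le\rho$ form a set of dimension $\le3\delta\rho$. In particular, a nonzero $\Phi$ has rank at least $1/(3\delta)$.

View $\psi\in S_{2m-2c}^*$ as a symmetric map $S_{m-c}\to S_{m-c}^*$. Call $t$ \emph{bad} if $\theta_t(\Phi)\in\im\psi$ for some $\Phi\ne0$ and some $\psi$, possibly zero, with $\rk\psi\le6\delta\rk\Phi$. For $\rk\Phi=\rho$, a given $(\Phi,\psi)$ imposes at least $(1-6\delta)\rho$ conditions on $t$. By Lemma \ref{lem:rank}, such $(\Phi,\psi)$ depend on at most $(3+6\cdot2^n)\delta\rho$ parameters. So the bad $t$ have codimension at least $\min\rho/2\ge1/(6\delta)\ge n+1$.

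Suppose that $t$ is not bad. Taking $\psi=0$ shows that $\theta_t$ is injective, which is (2). Suppose that $\psi\ne0$ annihilates $W^2$. Then $W$ is isotropic for $\psi$, so $\im\psi\cap W^\perp$ has dimension at least $\frac12\rk\psi$. Since $W^\perp=\im\theta_t$, the space $\theta_t^{-1}(\im\psi)$ has at least this dimension. An element $\Phi$ of largest rank in it satisfies $\frac12\rk\psi\le3\delta\rk\Phi$. So $t$ is bad, a contradiction. This proves (3).

The bad pairs $(g,t)$ form a semialgebraic set whose fibers over $\Sph$ have real codimension at least $2n+2>\dim\Sph$. Hence a general linear map $t:\C^{n+1}\to S_m^3$ has $t(g)$ bad for no $g\in\Sph$. \qed

\section{From projective space to K\"ahler manifolds}\label{sec:transfer}

\noindent We shall prove Theorem \ref{thm:main} by contradiction. So in this section and the next we fix a sequence $(X_\nu,\omega_\nu)\in\mathcal K$ and line bundles $L_\nu$ with $c_1(L_\nu)=\lambda_\nu[\omega_\nu]$ and $\lambda_\nu\to\infty$. We omit the index $\nu$, assume it is large, and pass to subsequences freely. Constants $C$ do not depend on $\nu$.

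\begin{nar}\label{nar:analysis}
We may identify all the $X_\nu$ with one smooth manifold, in such a way that the complex structures and the forms $\omega_\nu$ converge.
\begin{enumerate}
\item Give $L$ a Hermitian metric with Chern form $\lambda\omega$, and give $X$ the metric $\pi\lambda\omega$. Write $d_p$ for the distance from $p$ and $\|\cdot\|_q$ for the $L^q$ norm. Balls of radius $R$ have volume at most $CR^{2n}$, and the curvature of $X$ tends to zero.
\item Put $R_\nu=\lambda^{1/8}$. Around each $p$ there are holomorphic coordinates $z$ on $\{|z|<R_\nu\}$ and a holomorphic frame $e_L$ of $L$ such that $|e_L(p)|=1$ and $\log|e_L|^2+|z|^2\to0$ in $C^3$, uniformly in $p$. This follows by rescaling the Taylor expansion of a local potential of $\omega$. Let $\chi_p=\chi(|z|/R_\nu)$, where $\chi$ is a fixed cutoff equal to $1$ on $[0,1/2]$ and supported in $[0,1)$.
\item Let $m$ be as in Theorem \ref{thm:model}. Since $H^2(X,\Z)/m$ is finite, we may assume that $L\cong A^m\otimes B$ as smooth line bundles, with $B$ independent of $\nu$. Fix a metric and a unitary connection on $B$. As $\dim_{\mathbb R}X<2n+2$, we can also fix a smooth section $g$ of $B^{\oplus(n+1)}$ with $|g|=1$. In the rescaled metric, $\nabla g=O(\lambda^{-1/2})$.
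\item Give $A$ the induced metric and connection, and let $\dbar$ be the $(0,1)$-part of the connection. On each chart take a unitary frame $e_B$ with $\nabla e_B=O(\lambda^{-1/2})$, and a frame $e_A$ with $e_A^me_B=e_L$. Then $|\dbar e_A|\le C\lambda^{-1/2}|e_A|$.
\end{enumerate}
\end{nar}

The first lemma is in the style of \cite{Do} and \cite{Au}.

\begin{lemma}\label{lem:x}
There are $\eta>0$ and smooth sections $x=(x_0,\dots,x_n)$ of $A^{\oplus(n+1)}$ with $\eta\le|x|\le C$, $|\nabla x|\le C$ and $\|\dbar x\|_\infty\to0$.
\end{lemma}

\begin{proof}
The section $\sigma_p=\chi_pe_A$ has Gaussian decay. Thus $|\sigma_p|+|\nabla\sigma_p|\le Ce^{-d_p}$ and $|\dbar\sigma_p|\le o(1)e^{-d_p}$. Moreover $|\sigma_p|\ge1/C$ on the closed unit ball $U_p$ around $p$. Let $p$ run over a maximal $1$-separated subset of $X$. Put $x=\sum w_p\sigma_p$, where the $w_p$ are independent and uniformly distributed in the unit ball of $\C^{n+1}$. The upper bounds hold for all values of the $w_p$.

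For $R=2\log(C/\eta)$, the terms with $d_p(p')>R$ contribute at most $\eta$ on $U_p$. Let $E_p$ be the event that the sum of the remaining terms has norm $<2\eta$ somewhere on $U_p$. Given the other coefficients, $E_p$ forces $w_p$ to lie within $C\eta$ of the image of $U_p$ under a $C$-Lipschitz map to $\C^{n+1}$. Since $U_p$ has real dimension $2n$, the event $E_p$ has probability at most $C\eta^2$. It shares variables with at most $CR^{2n}$ other events.

The Lov\'asz local lemma \cite{ErL} says that events of probability $\le P$, each independent of the collection of all but $D\ge1$ of the others, can be avoided simultaneously if $4PD\le1$. This applies for a small $\eta$ independent of $\nu$, and gives $|x|\ge\eta$ everywhere.
\end{proof}

If $G$ is a family in $S_m^k$, we can evaluate $G(g)$ at $x$ in the frames $e_A,e_B$. By homogeneity this defines a smooth section $G(g;x)$ of $L^{\oplus k}$. It is bounded, and $\|\dbar G(g;x)\|_\infty\to0$. The main result of this section is

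\begin{theorem}\label{thm:transfer}
Let $G$ be a family in $S_m^k$ with $GS_{m-c}=S_{2m-c}$ at every point of $\Sph$.
\begin{enumerate}
\item Suppose that $s\in H^0(L)^k$ and $\|s-G(g;x)\|_\infty\to0$. Then, for $q=1$ and for $q=\infty$, every $f\in H^0(L^2)$ can be written as $\sum s_iu_i$ with $u_i\in H^0(L)$ and $\|u_i\|_q\le C\|f\|_q$.
\item If $\sum G_i^2=0$, there is such an $s$ with $\sum s_i^2=0$.
\end{enumerate}
\end{theorem}

We need the usual decay estimates for the orthogonal projection $P$ onto $H^0(L^j)$, where $j=1,2$. Let $\kappa_p^j\in H^0(L^j)$ represent evaluation at $p$ in the frame $e_L^j$, so that
\begin{equation}\label{eq:reproduce}
f=\int_Xf(p)\,\kappa_p^j\,dp\qquad\text{for }f\in H^0(L^j).
\end{equation}

\begin{lemma}\label{lem:dbar}
There is $\alpha\in(0,1/4)$ such that, for $0\le b\le2\alpha$, $p\in X$ and smooth sections $u$ of $L^j$,
\[
\|e^{bd_p}(u-Pu)\|_\infty\le C\|e^{bd_p}\dbar u\|_\infty
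\qquad\text{and}\qquad|\kappa_p^j|\le Ce^{-2\alpha d_p}.
\]
\end{lemma}

\begin{proof}
Put $D=\dbar+\dbar^*$. By the Bochner--Kodaira inequality, $D^2\ge1/C$ on $L^j$-valued $(0,1)$-forms. We have $u-Pu=D\xi$, where $D^2\xi=\dbar u$. For a Lipschitz function $w$,
\[
\|D(e^w\xi)\|_2^2=\operatorname{Re}\langle e^w\dbar u,e^w\xi\rangle+\|[D,e^w]\xi\|_2^2 .
\]
If $|dw|\le3\alpha$ with $\alpha$ small, the last term can be absorbed, and we get $\|e^w(u-Pu)\|_2\le C\|e^w\dbar u\|_2$. Take $w=-3\alpha d_{p'}$. By the volume bound, the right side is at most $Ce^{-bd_p(p')}\|e^{bd_p}\dbar u\|_\infty$. The interior estimate for $\dbar$ on $U_{p'}$ now gives the first inequality at $p'$.

By the mean value property in the chart at $p$, evaluation at $p$ is the inner product with a $C^1$-bounded section $u$ supported in $U_p$. Then $\kappa_p^j=Pu$, and the second inequality follows from the first.
\end{proof}

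\begin{nar}\label{nar:limits}
A \emph{base sequence} is a sequence $p_\nu\in X_\nu$ along which, in the frames above, $g(p_\nu)$ converges in $\Sph$ and $x$ converges locally uniformly on $\C^n$. Every sequence of points has such a subsequence. We denote the limits again by $g$ and $x$. The limit $x$ is holomorphic, and $|x|^2$ is comparable to $e^{|z|^2/m}$.
\begin{enumerate}
\item Sections $u_\nu\in H^0(L^j)$ \emph{tend to} an entire function $h$ if $|u_\nu|\le Ce^{-2\alpha d_p}$ and $u_\nu/e_L^j\to h$ locally uniformly. If they tend to $0$, then $\|e^{\alpha d_p}u_\nu\|_\infty\to0$ and $\|u_\nu\|_1\to0$.
\item Let $\E_l$ be the space of entire functions $h$ with $\int|h|^2e^{-l|z|^2/m+2|z|}<\infty$. By the mean value inequality, such $h$ satisfy $|h|e^{-l|z|^2/2m}=O(e^{-|z|})$. By Lemma \ref{lem:dbar}, for every $h\in\E_{jm}$ the sections $P(\chi_ph\,e_L^j)$ tend to $h$.
\item Along a subsequence, $\kappa_p^j$ tends to a constant. Indeed, it tends to some $h$ by Montel's theorem. Pairing with sections which tend to a polynomial $f$ gives $\int f\bar h\,e^{-j|z|^2}=f(0)$, so $h$ is constant.
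\end{enumerate}
\end{nar}

\begin{lemma}\label{lem:division}
Along a base sequence, for $l\ge c$, every element of $\E_l$ is a finite sum of functions $q(x)h$ with $q\in S_{l-c}$ and $h\in\E_c$.
\end{lemma}

\begin{proof}
We use the following case of Skoda's division theorem \cite{Sk}. Let $x_0,\dots,x_n$ and $f$ be entire on $\C^n$, let $\phi$ be plurisubharmonic, and suppose that $\int|f|^2|x|^{-2n-3}e^{-\phi}<\infty$. Then $f=\sum x_if_i$ with $f_i$ entire and $\int|f_i|^2|x|^{-2n-1}e^{-\phi}<\infty$.

For $l\ge n+2$, the function
\[
\phi=(l-n-\tfrac32)|z|^2/m-2\sqrt{4m^2+|z|^2}
\]
is plurisubharmonic, and the theorem gives $\E_l=\sum x_i\E_{l-1}$. Now use induction on $l$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:transfer}.}
(1) Consider a base sequence. By Lemma \ref{lem:division} and the hypothesis on $G$, a constant function can be written as $\sum G_i(g;x)h_i$ with $h_i\in\E_m$. By \ref{nar:limits}, along a subsequence there are sections $u_i$ tending to $h_i$ such that $\kappa_p^2-\sum s_iu_i$ tends to $0$.

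It follows that for each $\delta>0$ there is $C_\delta$ with this property: for all large $\nu$ and all $p\in X$, there is $u^p\in H^0(L)^k$ with
\[
|u^p|\le C_\delta e^{-\alpha d_p},\qquad\Bigl|\kappa_p^2-\sum s_iu_i^p\Bigr|\le\delta e^{-\alpha d_p}.
\]
Indeed, points at which this fails for larger and larger constants would contain a base sequence, contradicting the previous paragraph.

Choose $u^p$ measurably in $p$, for instance of least $L^2$ norm, and put $u=\int f(p)u^p\,dp$. The kernel $e^{-\alpha d_p(p')}$ has bounded integral in each variable. So \eqref{eq:reproduce} gives $\|u\|_q\le C\|f\|_q$ and $\|f-\sum s_iu_i\|_q\le\frac12\|f\|_q$, once $\delta$ is small. Iterating on the remainder proves (1).

(2) Write $\sigma(s)=\sum s_i^2$, and put $s^0=PG(g;x)$. By Lemma \ref{lem:dbar}, $\|s^0-G(g;x)\|_\infty\to0$, and so $\|\sigma(s^0)\|_\infty\to0$. Define $s^{j+1}=s^j+u^j$, where $u^j$ is the solution of $2\sum s_i^0u_i^j=-\sigma(s^j)$ given by (1) with $q=\infty$. The errors $\epsilon_j=\|\sigma(s^j)\|_\infty$ satisfy
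\[
\epsilon_{j+1}\le C(\epsilon_0+\dots+\epsilon_j)\,\epsilon_j .
\]
For large $\nu$ this gives $\epsilon_j\le2^{-j}\epsilon_0$. So $s^j$ converges to a zero $s$ of $\sigma$ with $\|s-s^0\|_\infty\le C\epsilon_0$. \qed

\section{Property $\QR(k_n)$ in bounded families}\label{sec:span}

\noindent We keep the notation of \S\ref{sec:transfer}. Generation by quadrics of unrestricted rank follows by the method of \cite{In} and \cite{LPP}.

\begin{lemma}\label{lem:N1}
For large $\nu$, the bundle $L$ is very ample and $I(X)$ is generated by quadrics.
\end{lemma}

\begin{proof}
Blow up the diagonal of $\mathcal X\times_{\mathcal T}\mathcal X$, with exceptional divisor $E$, and give $\mathcal O(-E)$ a metric which is positive on the fibers of the blow-up. Let $s_E$ be the canonical section of $\mathcal O(E)$. Then $\Psi=n\log|s_E|^2$ is a function on $X\times X$ with $i\partial\dbar\Psi\ge-C(\omega\oplus\omega)$, and $e^{-\Psi}$ has a pole of order $2n$ along the diagonal. As $\lambda\to\infty$, Nadel's vanishing theorem applies to the following weights.

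The weights $\Psi(p,\cdot)+\Psi(p',\cdot)$ show that $L$ separates points and tangent vectors. For $b=1,2$, the weight $\sum_{i=1}^b\Psi(p_0,p_i)$ on $X^{b+1}$ has multiplier ideal $\prod_i\mathcal I_{\Delta_{0i}}$. So $(L^j\boxtimes L^{\boxtimes b})\otimes\prod_i\mathcal I_{\Delta_{0i}}$ has no higher cohomology for $j\ge1$, and neither does $L^j$. Pushing forward to the first factor gives $H^1(M_L^{\otimes b}\otimes L^j)=0$, where $M_L$ is the kernel of $H^0(L)\otimes\mathcal O_X\to L$. These vanishings for $b=1,2$ and $j\ge1$ imply projective normality and quadratic generation \cite[Lemma 1.6]{EL}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
If the theorem is false, there is a sequence as in \S\ref{sec:transfer} no member of which has $\QR(k_n)$. Put $V=H^0(L)$. By Lemma \ref{lem:N1}, there is a functional on $\mathrm{Sym}^2V$ which vanishes on all elements of $I(X)_2$ of rank $\le k_n$, but not on $I(X)_2$. We view it as a symmetric bilinear form $H$ on $V$.

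\smallskip
\noindent{\bf Step 1. Three quadrics.}
Let $F,t_1,t_2,t_3$ be as in Theorem \ref{thm:model}. Since $FS_m=S_{2m}$, the implicit function theorem gives, for small $\varepsilon>0$, families $F^{i,\varepsilon}=F+O(\varepsilon^2)$ with
\[
\sum_l(F_l^{i,\varepsilon})^2+\varepsilon^2t_i^2=0\qquad(i=1,2,3).
\]
By Theorem \ref{thm:model}.(2), $(F,t_i)S_{m-c}=S_{2m-c}$. The same then holds for $(F^{i,\varepsilon},\varepsilon t_i)$, so Theorem \ref{thm:transfer}.(2) applies to this family for each fixed small $\varepsilon$. Letting $\varepsilon=\varepsilon_\nu\to0$ slowly, we obtain $(f^i,u^i)\in V^{4K}\times V$ with
\[
\sum_l(f_l^i)^2+\varepsilon^2(u^i)^2=0,\qquad\|(f^i,u^i)-(F,t_i)(g;x)\|_\infty\to0 .
\]
Theorem \ref{thm:transfer}.(1) applies to $(f^i,u^i)$. In particular, $\sigma:V^{k_n}\to H^0(L^2)$ is a submersion at the point $s^i=(f^i,\varepsilon u^i)$ of $Z=\sigma^{-1}(0)$.

\smallskip
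\noindent{\bf Step 2. Lagrange multipliers.}
The function $s\mapsto\sum_lH(s_l,s_l)$ vanishes on $Z$. So its differential at $s^i$ is $\varphi_i\circ d\sigma$ for some $\varphi_i\in H^0(L^2)^*$. This means that all entries of $s^i$ lie in the kernel of
\[
H_i(v,v')=H(v,v')-\varphi_i(vv').
\]
Therefore $\sum_lH_i(s_l-s_l^i,s_l-s_l^i)=0$ for all $s\in Z$, and the form $H_i^{\oplus k_n}$ vanishes on the tangent space of $Z$ at $s^i$.

Call $(a,v)\in V^{4K}\times V$ an \emph{$i$-syzygy} if $\sum_lf_l^ia_l+u^iv=0$. Then $(\varepsilon a,v)$ is tangent to $Z$ at $s^i$. So any two $i$-syzygies satisfy
\begin{equation}\label{eq:small}
H_i(v,v')=-\varepsilon^2\sum_lH_i(a_l,a_l').
\end{equation}

Use the $L^1$ norms on $V$ and $H^0(L^2)$, and the dual norms on linear and bilinear forms. Since $H$ does not vanish on $I(X)_2$, no $H_i$ is zero. We rescale $H$ so that
\begin{equation}\label{eq:normalize}
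\max_{i,j}\bigl\{\|H_i\|,\ \|\varphi_i-\varphi_j\|\bigr\}=1 .
\end{equation}
We will show that all these norms tend to zero along a subsequence.

\smallskip
\noindent{\bf Step 3. Limits of syzygies.}
Along a base sequence put
\[
W_i=\{q\in S_{m-c}\mid t_i(g)q\in F(g)S_{m-c}\}.
\]
Suppose that $v\in V$ tends to $q(x)h$, with $q\in W_i$ and $h\in\E_c$. Suppose that $v'$ does the same, for the same $i$, along a possibly different base sequence. We claim that
\begin{equation}\label{eq:limit}
H_i(v,v')\to0 .
\end{equation}
Write $\sum_lF_lq_l+t_iq=0$, and choose $a_l\in V$ tending to $q_l(x)h$. Then $\sum_lf_l^ia_l+u^iv$ tends to $0$, so its $L^1$ norm does too. By Theorem \ref{thm:transfer}.(1), the $L^1$-bounded tuple $(a,v)$ is at $L^1$ distance $o(1)$ from an $i$-syzygy. The same holds for $v'$. Now \eqref{eq:limit} follows from \eqref{eq:small} and \eqref{eq:normalize}, because $\varepsilon\to0$.

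\smallskip
\noindent{\bf Step 4. The multipliers agree in the limit.}
Put $\varphi=\varphi_i-\varphi_j$. By \eqref{eq:reproduce} there are points $p$ with $\|\varphi\|\le2|\varphi(\kappa_p^2)|$. We may assume that they form a base sequence along which $\kappa_p^2$ tends to a constant.

Apply Lemma \ref{lem:division} to $1\in\E_m$, square the result, and use $W^2=S_{2m-2c}$. This writes the constant as a finite sum of products $q(x)h\cdot q'(x)h'$, with $h,h'\in\E_c$ and $q,q'\in W=W_1\cap W_2\cap W_3$. Choose sections $v,v'$ tending to the two factors of each product. Then $\|\kappa_p^2-\sum vv'\|_1\to0$. Also
\[
\varphi(vv')=H_j(v,v')-H_i(v,v')\to0
\]
by \eqref{eq:limit}. Hence $\|\varphi_i-\varphi_j\|\to0$. Since $\|v\|_\infty\le C\|v\|_1$ on $V$, we also get $\|H_i-H_j\|\to0$.

\smallskip
\noindent{\bf Step 5. The contradiction.}
By \eqref{eq:reproduce}, we may choose base sequences $p,p'$ with $\|H_1\|\le2|H_1(\kappa_p^1,\kappa_{p'}^1)|$. For each of them, Theorem \ref{thm:model}.(2) gives a decomposition
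\[
S_{m-c}=W\oplus Y_1\oplus Y_2\oplus Y_3\qquad\text{with }Y_j\subset W_i\text{ for }i\ne j .
\]
By Lemma \ref{lem:division}, up to an error $o(1)$ in $L^1$, the section $\kappa_p^1$ is a sum of a fixed number of sections $v$, each tending to some $q(x)h$ with $q$ in one of these four summands. The same holds for $\kappa_{p'}^1$, with sections $v'$.

Each of $v$ and $v'$ excludes at most one of the three indices. So \eqref{eq:limit} applies to $(v,v')$ for some $i$, and Step 4 gives $H_1(v,v')\to0$. Hence $\|H_1\|\to0$. Together with Step 4, this contradicts \eqref{eq:normalize}. \qed

\section{Abelian varieties}\label{sec:abelian}

\noindent The lower bound comes from a degeneration of theta functions, modeled on that of Debarre, Hulek and Spandaw \cite{DHS}. Bounding the rank of a matrix by the support of an extreme diagonal is a device from coding theory \cite{Ro}.

\begin{lemma}\label{lem:lower}
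Put $\mu_i=2^{2^i}$ and
\[
f_a=\zeta^a\prod_{i=1}^{n-1}(1+\mu_i^aw_i)\in\C[\zeta,w_1,\dots,w_{n-1}]\qquad(0\le a<d).
\]
A nonzero symmetric matrix $Q$ with $\sum Q_{ab}f_af_b=0$ has rank at least $2^n+1$.
\end{lemma}

\begin{proof}
Let $e$ be the least value of $a+b$ for which $Q_{ab}\ne0$, and let $\Gamma=\{a\mid Q_{a,e-a}\ne0\}$. The submatrix $(Q_{a,e-a'})_{a,a'\in\Gamma}$ is triangular with nonzero diagonal. So $\rk Q\ge|\Gamma|$.

Put $\xi_a=2^{|2a-e|}$. For $J\subset\{1,\dots,n-1\}$, take the coefficient of $\zeta^e\prod_{i\in J}w_i$ in the relation and divide it by $\prod_{i\in J}\mu_i^{e/2}$. We get
\[
\sum_{a\in\Gamma}Q_{a,e-a}\prod_{i\in J}\bigl(\xi_a^{2^{i-1}}+\xi_a^{-2^{i-1}}\bigr)=0 .
\]
The product is a polynomial of degree $\sum_{i\in J}2^{i-1}$ in $\xi_a+\xi_a^{-1}$. As $J$ varies, each degree from $0$ to $2^{n-1}-1$ occurs. Hence $\sum_{a\in\Gamma}Q_{a,e-a}\,P(\xi_a+\xi_a^{-1})=0$ for every polynomial $P$ of degree $<2^{n-1}$.

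Only $a$ and $e-a$ give the same value of $\xi_a+\xi_a^{-1}$, and their coefficients are equal. By interpolation, at least $2^{n-1}+1$ values must occur. All but at most one of them come from two elements of $\Gamma$. So $|\Gamma|\ge2^n+1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:abelian}.}
(1) For small $q>0$, let $Y$ be the real symmetric $n\times n$ matrix given by
\[
e^{-\pi Y_{ii}}=q,\qquad e^{-2\pi Y_{in}/d}=\mu_i\quad(i<n),\qquad e^{-\pi Y_{nn}/d^2}=q,
\]
with all other entries zero. It is positive definite. So $\C^n/(\sqrt{-1}\,Y\Z^n+\operatorname{diag}(1,\dots,1,d)\Z^n)$ has a polarization of type $(1,\dots,1,d)$. After a translation, and in exponential coordinates, its standard basis of theta functions is
\[
\vartheta_a=\sum_{v\in\Z^{n-1}}\ \sum_{b\equiv a\bmod d}q^{\,b(b-d+1)+\sum v_i(v_i-1)}\,\zeta^b\prod_{i<n}(\mu_i^bw_i)^{v_i}\qquad(0\le a<d).
\]
The exponent of $q$ is least exactly when $b=a$ and $v\in\{0,1\}^{n-1}$. Hence $q^{-a(a-d+1)}\vartheta_a\to f_a$ locally uniformly as $q\to0$.

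Suppose that these rescaled functions satisfied nonzero quadratic relations of rank $\le2^n$ for a sequence $q\to0$. After normalizing, a limit of the relations would contradict Lemma \ref{lem:lower}. So for small $q$ there is no such relation. Having one is a Zariski closed condition, and the moduli space is irreducible. This proves (1).

(2) Let $X=\C^n/\Lambda$ be polarized by the Hermitian form $H$, and put $d=h^0(L)$. Then $\Lambda$ has covolume $1$ for $d^{-1/n}H$. Bauer \cite{Ba} proved that for every type there is an $(X,L)$ with
\[
H(v,v)\ge(2\,n!\,d)^{1/n}/\pi\qquad\text{for all }0\ne v\in\Lambda .
\]
Hence the condition $\min_{v\ne0}d^{-1/n}H(v,v)>1/\pi$ defines a nonempty open subset of each moduli space, in the classical topology. By Mahler's compactness theorem, the tori which satisfy it, of all types, form one bounded family with the flat K\"ahler forms of class $d^{-1/n}c_1(L)$. By Theorem \ref{thm:main} they have $\QR(k_n)$ once $d$ is large. Property $\QR(k_n)$ is constructible in algebraic families, so it holds for a general member.

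(3) By (1), the bounded family just described contains, for every $d$, a variety with a polarization of type $(1,\dots,1,d)$ which has no quadratic relation of rank $\le2^n$. Here $\lambda=d^{1/n}$ is arbitrarily large. \qed

\section{Further discussions and open problems}\label{sec:open}

\noindent\textsf{Rank and linear syzygies.} For fixed $p$, a very general polarized abelian variety of large degree satisfies condition $\mathrm N_p$ \cite{LPP}. By Theorem \ref{thm:abelian}.(1), no condition $\mathrm N_p$ therefore implies $\QR(2^n)$ in dimension $n\ge2$. The analogy between $\mathrm N_p$ and $\QR(3)$ drawn in \cite{HLMP} holds on a fixed variety. When the variety moves and $n\ge6$, the correct counterpart of $\mathrm N_p$ is $\QR(2^n+1)$.

\medskip
\noindent\textsf{Small dimensions.} The term $8n$ in $k_n$ enters only through Lemma \ref{lem:slices}, where $K$ forms on $\P^{n-2}$ must stay free of base points throughout an $n$-dimensional family. For $n=2,3,4,5$, our results place the optimal constant in Theorem \ref{thm:main} in the intervals $[5,17]$, $[9,25]$, $[17,33]$ and $[33,41]$ respectively.

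\begin{conjecture}
Theorem \ref{thm:main} holds with $2^n+1$ in place of $k_n$ for $2\le n\le5$ as well.
\end{conjecture}

\noindent\textsf{A numerical criterion.} We used the boundedness of $\mathcal K$ to control both the local geometry and the smooth bundle $B$. It would be interesting to know whether it can be replaced by an effective numerical hypothesis. For example, is there a constant $C(n)$ such that $\QR(2^n+1)$ holds whenever $L-C(n)K_X$ is nef and all Seshadri constants of $L$ exceed $C(n)$?

\end{document}
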